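\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\Re{\mathbb R}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\inter}{int}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{On the Convexity Number of Co-Finite Planar Sets\\ beyond Convex Position}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $cov(n)$ be the least number of convex sets that suffice to cover the complement of any $n$ points in general position in the plane. Keller and Perles proved that $\lfloor\frac{n+5}{2}\rfloor \le cov(n)\le \frac{7n+44}{11}$ for $n\ge4$, the lower bound being the exact value for points in convex position. We improve both bounds, showing that
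$\frac n2+\frac{\sqrt n}{4}\le cov(n)\le\frac{4n+31}{7}$ for $n\ge16$. In particular, convex position is not extremal, even up to an additive constant. For sets with $s\le\frac{\sqrt n}{2}-2$ points inside their convex hull, we show that the largest convexity number is exactly $\lfloor\frac{n+s+5}{2}\rfloor$, unless $n$ and $s$ are both odd, in which case it may be larger by one.
\end{abstract}

\section{Introduction}

For $X\subset\Re^2$, the least number of convex sets whose union is $X$ is called the \emph{convexity number} of $X$. Its study goes back to Valentine~\cite{Valentine57}, who related it to visibility within $X$. Matou\v{s}ek and Valtr~\cite{MatousekV99} bounded the convexity number of a closed set by a polynomial in the largest number of its points that are pairwise invisible. They also showed that for sets that are not closed, the isolated points of the complement have to be taken into account. Lawrence and Morris~\cite{LawrenceM09} considered the case where the whole complement is finite, and their results were later extended by Cibulka et al.~\cite{CibulkaKKMRV17}.

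Recently, Keller and Perles~\cite{KellerP26} asked how large the convexity number of $\Re^2\setminus P$ can be for a set $P$ of $n$ points in general position. We use their notation:
\begin{itemize}
\item $cov(P)$ is the convexity number of $\Re^2\setminus P$.
\item $enc(P)$ is the least number of convex sets that \emph{encapsulate} $P$, that is, avoid $P$ and cover a punctured neighborhood of each of its points.
\end{itemize}
The maxima of these quantities over all $n$-point sets in general position are denoted by $cov(n)$ and $enc(n)$. Answering a question from~\cite{LawrenceM09}, Keller and Perles showed that $enc(P)=cov(P)=\lfloor\frac{n+5}{2}\rfloor$ for $n\ge4$ points in convex position. They also proved that if the convex sets must be pairwise disjoint, then both maxima equal $\lfloor\frac{2n+5}{3}\rfloor$ and are attained in convex position. For the unrestricted problem they obtained
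\begin{equation}\label{eq:KP}
\left\lfloor\frac{n+5}{2}\right\rfloor\le enc(n)\le cov(n)\le\frac{7n}{11}+4\qquad(n\ge4).
\end{equation}
To our knowledge these are the best bounds so far. They leave open whether convex position is the worst case here too.

In this paper we improve both sides of~\eqref{eq:KP} and show that it is not. Call $p\in P$ an \emph{inner point} if it lies in the interior of the convex hull of $P$. Let $cov(n,s)$ and $enc(n,s)$ be the maxima of $cov(P)$ and $enc(P)$ over the $n$-point sets in general position with exactly $s$ inner points.

\begin{theorem}\label{thm:main}
The following bounds hold.
\begin{enumerate}
\item For every $n\ge16$,
\[
\frac n2+\frac{\sqrt n}{4}\le enc(n)\le cov(n)\le\frac{4n+31}{7}.
\]
\item For every $s\ge0$ and $n\ge4s^2+13s+8$,
\[
\left\lceil\frac{n+s}{2}\right\rceil+2\le enc(n,s)\le cov(n,s)\le\left\lceil\frac n2\right\rceil+\left\lceil\frac s2\right\rceil+2.
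\]
Consequently, if in addition $n$ or $s$ is even, then
\[
enc(n,s)=cov(n,s)=\left\lfloor\frac{n+s+5}{2}\right\rfloor.
\]
\end{enumerate}
Both upper bounds hold without the restrictions on $n$.
\end{theorem}

The second part extends the formula for convex position, which is the case $s=0$. The case $s=2$ shows that convex position is not extremal for any $n\ge50$.

For the lower bounds, we place $s+2$ small clusters on a circle and use the $s$ inner points to prevent any convex set from reaching three clusters. Such a placement of inner points is known from the work of Katchalski and Meir~\cite{KatchalskiM88} on piercing triangles. We then show that, on average, each cluster requires one convex set in addition to half a set per point. The starting point of this count is to examine points just outside the vertices of a convex polygon, as in~\cite{DumitrescuHT14,KellerP26}.

For the upper bounds we borrow two reductions from~\cite{KellerP26}: splitting the plane by three rays from an inner point, and cutting along an edge of the convex hull of the inner points. The second appears also in the work of Dumitrescu, Har-Peled and T\'oth~\cite{DumitrescuHT14} on convex partitions. The ratio $4:7$ comes from two new observations. First, any ten points that are cut off by a line can be removed at the cost of six convex sets. Second, unless a large convex polygon can be cut off, the line can be rotated to a position in which four more points cost only two more sets.

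We do not determine the leading coefficient of $cov(n)$ or $enc(n)$. In particular, it remains open whether $cov(n)=\frac n2+o(n)$.

\medskip

Section~\ref{sec:prelim} collects definitions and elementary facts. Section~\ref{sec:lower} proves the lower bounds of Theorem~\ref{thm:main} (Theorem~\ref{thm:lower}), and Section~\ref{sec:upper} proves the upper bounds (Theorems~\ref{thm:inner} and~\ref{thm:47}).

\section{Preliminaries}\label{sec:prelim}

Throughout, $P$ is a finite planar set in general position, that is, with no three points collinear. We write $\cl$, $\inter$ and $\conv$ for closure, interior and convex hull, $\ell(a,b)$ for the line spanned by $a$ and $b$, and $(a,b)$ for the open segment between them. We use two standard facts. A convex set $K$ satisfies $\inter(\cl K)\subseteq K$. If $p$ is an inner point of $P$, then two points of $P$ that are consecutive in the angular order around $p$ enclose an angle smaller than $\pi$.

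\begin{definition}
A finite family $\K$ of convex sets \emph{encapsulates} a finite set $H$ if no member of $\K$ meets $H$, and $H\cup\bigcup\K$ is a neighborhood of every point of $H$. A set $K\in\K$ and a point $a\in H$ \emph{touch} each other if $a\in\cl K$. We put $touch(K)=H\cap\cl K$.
\end{definition}

\begin{observation}\label{obs:basic}
Let $\K$ encapsulate a set $H$ in convex position, and let $a\in H$.
\begin{enumerate}
\item[(a)] At least two members of $\K$ touch $a$.
\item[(b)] If exactly two members touch $a$, then they lie in the two opposite closed half-planes of some line through $a$. Moreover, neither of them contains a point $z$ such that $(a,z)$ meets $H$.
\item[(c)] For every $x\in(\conv H)\setminus\{a\}$ there is $M\in\K$ that touches $a$ and contains a point $z$ with $a\in(x,z)$. For any such $M$, the set $touch(M)$ lies in a closed half-plane bounded by $\ell(a,x)$.
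\end{enumerate}
\end{observation}

\begin{proof}
By finiteness and convexity, every ray from $a$ has an initial open segment that lies in a single member of $\K$. This member touches $a$, and opposite rays require different members. This gives (a) and the existence of $M$ in (c).

In (b), each of the two sets misses $a$, and so lies in a closed half-plane with $a$ on its boundary. These half-planes cover a neighborhood of $a$, hence they are opposite. Now suppose that $b\in(a,z)\cap H$. Each of the two sets contains an initial segment of one of the two rays of $\ell(a,b)$ from $a$. If it contained $z$, it would contain $b$.

To finish (c), suppose that $b,c\in touch(M)$ lie strictly on opposite sides of $\ell(a,x)$, and let $y$ be the point where $(b,c)$ meets this line. Since $a$ is a vertex of $\conv H$, we have $a\in(y,z)$. Hence $a\in\inter\conv\{b,c,z\}\subseteq\inter(\cl M)\subseteq M$, a contradiction.
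\end{proof}

\section{Lower Bounds}\label{sec:lower}

Both lower bounds come from a single construction.

\begin{theorem}\label{thm:lower}
If $n\ge4s^2+13s+8$, then $enc(n,s)\ge\lceil\frac{n+s}{2}\rceil+2$. Consequently, $enc(n)\ge\frac n2+\frac{\sqrt n}{4}$ for all $n\ge16$.
\end{theorem}

\begin{proof}
Put $m=s+2$, so that the hypothesis reads $n-s\ge m(4m-4)$. Take points $v_1,\ldots,v_m$ in this order on a circle, and let $x$ be the midpoint of $[v_1,v_m]$. For $i<j<l$, the ray from $v_j$ through $x$ enters the interior of the triangle $v_iv_jv_l$. Thus, for each $2\le j\le m-1$, a point $z_j$ on this ray sufficiently close to $v_j$ is interior to all the triangles $v_iv_jv_l$ with $i<j<l$.

Replace each $v_i$ by a set $A_i$ of at least $4m-4$ points of the circle close to $v_i$, such that $H=A_1\cup\dots\cup A_m$ has $n-s$ points. Perturb the points $z_j$ so that $P=H\cup\{z_2,\ldots,z_{m-1}\}$ is in general position. If these changes are small enough, every triangle with vertices in three different sets $A_i$ has some $z_j$ in its interior. The set $P$ has $n$ points, exactly $s$ of which are inner.

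Let $\K$ encapsulate $P$. A member of $\K$ that touches points of three different sets $A_i$ would contain some $z_j$, which is impossible. Proposition~\ref{prop:arcs} below therefore gives $2|\K|\ge(n-s)+2m=n+s+4$, which is the first assertion.

For the second, take $m=\lfloor\sqrt n/2\rfloor\ge2$ and $s=m-2$. Then $m(4m-4)+s\le4m^2\le n$, and so $enc(n)\ge\frac{n+m+2}{2}\ge\frac n2+\frac{\sqrt n}{4}$.
\end{proof}

\begin{proposition}\label{prop:arcs}
Let $H$ be the vertex set of a convex polygon, partitioned into $m\ge2$ arcs, each consisting of at least $4m-4$ consecutive vertices. If $\K$ encapsulates $H$ and every member of $\K$ touches points of at most two arcs, then $2|\K|\ge|H|+2m$.
\end{proposition}

\begin{proof}
We may discard the members that touch no point of $H$. Call a member \emph{private} if it touches one arc, and \emph{shared} if it touches two.

Deleting an edge $e$ from the boundary of the polygon leaves a path through $H$. The two \emph{$e$-ends} of $K\in\K$ are the first and the last point of $touch(K)$ on this path. If $touch(K)$ is a single point, it is counted as both ends. Let $\mu_e(a)$ be the total number of $e$-ends at $a$. Then
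\begin{equation}\label{eq:ends}
\sum_{a\in H}\mu_e(a)=2|\K|,\qquad \mu_e(a)\ge1\ \text{ for all }a\in H,\qquad \mu_e(a)\ge2\ \text{ for }a\in e\cap H.
\end{equation}
Indeed, an endpoint of $e$ is an $e$-end of every set that touches it, so the last inequality follows from Observation~\ref{obs:basic}(a). For $a\notin e$, the line through $a$ and the midpoint $x$ of $e$ strictly separates the points before $a$ on the path from those after it. Hence $a$ is an $e$-end of the set $M$ of Observation~\ref{obs:basic}(c).

For an arc $A$, let $W(A)$ be the number of sets that touch $A$, with private sets counted twice. Then $\sum_AW(A)=2|\K|$. If $e$ joins two different arcs, then a shared set has one $e$-end in each of its two arcs, and therefore
\begin{equation}\label{eq:W}
\sum_{a\in A}\mu_e(a)=W(A).
\end{equation}
If $W(A)\ge|A|+2$ for every arc, the proposition follows. So fix an arc $A$ with $k$ points and $W(A)\le k+1$. We shall determine the structure of the sets that touch $A$, and deduce that they force many extra ends outside $A$.

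Label $H$ cyclically as $a_1,\ldots,a_k,b_r,\ldots,b_1$, where $A=\{a_1,\ldots,a_k\}$. We order each of $A$ and $H\setminus A$ by increasing index. Put
\[
e_0=[b_1,a_1],\qquad e_i=[a_i,a_{i+1}]\quad(1\le i<k),\qquad e_k=[a_k,b_r],
\]
and write $\mu_i$ for $\mu_{e_i}$.

\begin{claim}\label{cl:tight}
We have $W(A)=k+1$. For each $1\le i<k$ there is exactly one shared set $S_i$ that touches both $\{a_1,\ldots,a_i\}$ and $\{a_{i+1},\ldots,a_k\}$. Furthermore, for all $0\le i\le k$ and $a\in A$,
\begin{equation}\label{eq:tight}
\mu_i(a)=\begin{cases}2,&a\in e_i,\\ 1,&a\notin e_i.\end{cases}
\end{equation}
\end{claim}

\begin{proof}
The edges $e_0$ and $e_k$ join different arcs. Hence~\eqref{eq:ends} and~\eqref{eq:W} give $W(A)=k+1$, as well as~\eqref{eq:tight} for $i=0$ and $i=k$.

Consider the sets that touch $A$. For a private set, the $e_0$-ends and the $e_k$-ends coincide. For a shared set, the $e_0$-end in $A$ is the smallest point of $A$ it touches, and the $e_k$-end in $A$ is the largest one. So for $1\le i<k$, the number of shared sets that touch both $\{a_1,\ldots,a_i\}$ and $\{a_{i+1},\ldots,a_k\}$ is
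\[
\sum_{j\le i}\bigl(\mu_0(a_j)-\mu_k(a_j)\bigr)=1.
\]
This set $S_i$ has both its $e_i$-ends in $A$, while every other shared set that touches $A$ has exactly one. Thus $\sum_{a\in A}\mu_i(a)=W(A)+1=k+2$, and~\eqref{eq:tight} follows from~\eqref{eq:ends}.
\end{proof}

Since $\mu_i(a_i)=2$, each point of $A$ touches exactly two sets, and each of these touches at least two points. In particular, Observation~\ref{obs:basic}(b) applies at every point of $A$.

\begin{claim}\label{cl:private}
No private set touches $A$.
\end{claim}

\begin{proof}
Suppose that $K$ is such a set, and let $a_i<a_j$ be the smallest and the largest point it touches. Let $M$ be given by Observation~\ref{obs:basic}(c) with $a=a_i$ and $x=a_j$. By Observation~\ref{obs:basic}(b) at $a_j$, the set $M$ does not touch $a_j$, and so $M\ne K$. As $touch(M)$ lies weakly on one side of $\ell(a_i,a_j)$, it is either contained in $\{a_i,\ldots,a_{j-1}\}$ or disjoint from $\{a_{i+1},\ldots,a_j\}$. In both cases $a_i$ is an $e_j$-end of $M$. It is also an $e_j$-end of $K$, contrary to~\eqref{eq:tight}.
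\end{proof}

\begin{claim}\label{cl:chain}
There are sets $S_0,S_k\in\K$ such that $S_0,\ldots,S_k$ are distinct and each $a_i$ touches exactly $S_{i-1}$ and $S_i$. The non-empty sets $B_i=touch(S_i)\setminus A$ satisfy $\max B_{i-1}\le\min B_i$ for $1\le i\le k$.
\end{claim}

\begin{proof}
Seen from $a_i$, the other points of $H$ appear within an angle smaller than $\pi$, in the order
\[
a_{i-1},\ldots,a_1,\ b_1,\ldots,b_r,\ a_k,\ldots,a_{i+1}.
\]
Both sets at $a_i$ are shared, so each of the two half-planes of Observation~\ref{obs:basic}(b) contains some $b_j$. These half-planes meet the above sequence in an initial and a final part, which have at most one term in common. Denote the corresponding sets by $L_i$ and $R_i$. Then $a_i$ is the largest point of $A$ touched by $L_i$ and the smallest one touched by $R_i$, and
\[
\max\bigl(touch(L_i)\setminus A\bigr)\le\min\bigl(touch(R_i)\setminus A\bigr).
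\]
For $i>1$ we have $\mu_0(a_i)=1$, and this end belongs to $R_i$. Hence $L_i$ touches a point of $A$ smaller than $a_i$, which means that $L_i=S_{i-1}$. Symmetrically, $R_i=S_i$ for $i<k$. Put $S_0=L_1$ and $S_k=R_k$. Exactly $W(A)=k+1$ sets touch $A$, and all of them are among $S_0,\ldots,S_k$, so these sets are distinct.
\end{proof}

For $0\le i\le k$ put $y_i=\max B_i$. Then $y_0\le\dots\le y_k$, and $y_i$ is an $e_k$-end of $S_i$.

\begin{claim}\label{cl:double}
For every $0\le i\le k$ we have $\mu_k(y_i)\ge2$.
\end{claim}

\begin{proof}
This is clear if $y_i=y_j$ for some $j\ne i$, so assume otherwise. Let $x=a_{i+1}$ if $i<k$, and $x=a_k$ if $i=k$. Let $M$ be given by Observation~\ref{obs:basic}(c) for $a=y_i$ and this $x$. By Observation~\ref{obs:basic}(b) at $x$, the set $M$ does not touch $x$.

Suppose that $M=S_j$. Then $j\notin\{i,i+1\}$ and $y_i\in B_j$. If $j<i$, then $y_i\le y_j\le y_i$. If $j>i+1$, then $y_i\le y_{i+1}\le\min B_j\le y_i$. Both possibilities contradict our assumption. Hence $M$ does not touch $A$.

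The line $\ell(x,y_i)$ strictly separates the points of $H\setminus A$ smaller than $y_i$ from the larger ones. So $y_i$ is the smallest or the largest point of $touch(M)$. It is therefore an $e_k$-end of $M$ as well as of $S_i$.
\end{proof}

Let $Y=\{y_0,\ldots,y_k\}$. Each $S_i$ has an $e_k$-end in $Y$, so $\sum_{y\in Y}\mu_k(y)\ge k+1$. By~\eqref{eq:ends} and Claim~\ref{cl:double},
\[
2|\K|-|H|=\sum_{a\in H}\bigl(\mu_k(a)-1\bigr)\ge\bigl(\mu_k(a_k)-1\bigr)+\sum_{y\in Y}\frac{\mu_k(y)}{2}\ge1+\frac{k+1}{2}\ge2m-\frac12.
\]
The left-hand side is an integer, and Proposition~\ref{prop:arcs} follows.
\end{proof}

\section{Upper Bounds}\label{sec:upper}

Rather than constructing the convex sets inductively, we split $P$ into simple blocks and construct the cover at the end. We first describe this reduction, and then use it to prove Theorems~\ref{thm:inner} and~\ref{thm:47}.

\begin{definition}
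A \emph{block} is a point set of one of the following kinds, each with a \emph{support} and a \emph{cost}.
\begin{itemize}
\item A \emph{singleton} is one point. It is its own support, and its cost is $1$.
\item A \emph{triple} consists of three points. Its support is their convex hull, and its cost is $2$.
\item A \emph{claw} consists of three points and a fourth point inside their triangle. Its support is the union of the three segments from the fourth point to the others, and its cost is $2$.
\item An \emph{even polygon} consists of $2k\ge2$ points in convex position. Its support is their convex hull, and its cost is $k+1$.
\end{itemize}
Let $w(P)$ be the least total cost of a partition of $P$ into blocks with pairwise disjoint supports, where $w(\emptyset)=0$.
\end{definition}

\begin{proposition}\label{prop:blocks}
For every $P$ we have $cov(P)\le w(P)+1$.
\end{proposition}

\begin{proof}
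Assume that $P\ne\emptyset$ and fix an optimal partition. We draw a plane straight-line graph $G$ as follows. Join each singleton to an auxiliary point very close to it. Join the points of each triple to an auxiliary point inside their triangle. Draw the support of each claw. In each even polygon, draw a perfect matching consisting of boundary edges. Choose the auxiliary points so that the vertex set $V$ of $G$ is in general position. If there are $t$ even polygons, then
\[
w(P)=|V|/2+t.
\]
Each vertex of $G$ is either a \emph{leaf}, of degree $1$, or a \emph{center}, of degree $3$ with all three angles smaller than $\pi$.

We now apply the usual extension procedure for segments (see, e.g., \cite[Section~2.2]{Aichholzer09}). Taking the leaves one at a time, extend the edge beyond the leaf until it meets $G$ or an earlier extension, or else to infinity. By general position, no extension ends at a point of $V$, and different edges $e$ of $G$ span different lines $\ell_e$. All angles in the resulting subdivision are at most $\pi$, so its open cells are convex.

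To count the cells, view the subdivision as a graph on the sphere with one vertex at infinity. If $G$ has $l$ leaves and $c$ centers, then before the extensions there are $(l+3c)/2$ edges and $l+c+1$ vertices. Each of the $l$ extensions increases the number of edges minus the number of vertices by one, so this difference becomes $|V|/2-1$. All faces are discs, and by Euler's formula there are $|V|/2+1$ of them.

It remains to distribute the boundaries of the cells. For an edge $e$ of $G$, let $I_e$ be the convex hull of those endpoints of $e$ that are leaves and belong to $P$. Thus $I_e=e$ for a matching edge of an even polygon, and $I_e$ is a single point of $P$ otherwise. The line $\ell_e$ contains two oppositely directed closed rays whose intersection is $I_e$. Declare one of them \emph{forbidden} for one open half-plane of $\ell_e$, and the other forbidden for the other half-plane. This choice is arbitrary, with one exception. At each auxiliary center $x$ we select an incident cell $C$, and for the two edges at $x$ that bound $C$, we forbid for the half-plane containing $C$ the ray that misses $x$. No edge has two centers, so these choices do not conflict.

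Let $C$ be a cell. Each side of the convex polygonal region $\cl C$ lies in a single extended edge. Define $K_C$ by deleting from $\cl C$ the points of $P$ and, for each side, the ray on its line that is forbidden for the half-plane containing $C$. A point of $P$ on a side is either a leaf, and then it lies on the deleted ray, or a center, and then it is an endpoint of the side. Hence $K_C$ contains $C$ and meets each side of $\cl C$ in a convex set. It follows that $K_C$ is convex.

For each even polygon, take in addition its support with the vertices removed. This set is convex, and it misses $P$ because the supports are disjoint. We now have $w(P)+1$ convex sets that miss $P$, and we check that they cover each $x\notin P$.

This is clear if $x$ lies in an open cell or in the support of an even polygon, or if $x$ is an auxiliary center. Any other $x$ belongs to no $I_e$, and lies in the relative interior of some extended edge $f$. (If some extension stops at $x$, then $f$ is the edge met by the first such extension.) Since $x\notin I_f$, there is a half-plane of $\ell_f$ for which $x$ is not forbidden. Suppose that $j\ge0$ extensions arrive at $x$ from this half-plane. They divide a small half-disc at $x$ into $j+1$ sectors. Each of these extensions forbids $x$ for at most one of the two sectors it bounds. So for some sector $x$ is not forbidden at all, and $x\in K_C$ for the cell $C$ containing this sector.
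\end{proof}

The parameter $w$ behaves well under cutting, as is immediate from its definition.

\begin{observation}\label{obs:cut}
\begin{enumerate}
\item[(a)] If $P=P_1\cup P_2$ and $\conv P_1\cap\conv P_2=\emptyset$, then $w(P)\le w(P_1)+w(P_2)$.
\item[(b)] Let $a,b,c,p\in P$, with $p$ inside the triangle $abc$. The rays from $p$ through $a,b,c$ bound three open convex wedges. If $P_1,P_2,P_3$ are the parts of $P$ in these wedges, then $w(P)\le2+w(P_1)+w(P_2)+w(P_3)$.
\end{enumerate}
\end{observation}

A \emph{cap} of $P$ with \emph{base} $p,q$ is the set $J$ of points of $P$ in an open half-plane bounded by $\ell(p,q)$, where $p$ is an inner point of $P$, $q\in P\setminus\{p\}$, and $J$ contains no inner point of $P$. Every set with an inner point has a cap. If $p$ is the only inner point, any $q$ will do. Otherwise, take $p,q$ to be adjacent vertices of the convex hull of the inner points.

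\begin{claim}\label{cl:cap}
Let $J$ be a cap of $P$ with base $p,q$. There is a set $R$ of even size such that $J\cup\{p,q\}\subseteq R\subseteq P$ and
\[
w(P)\le w(P\setminus R)+|R|/2+1.
\]
\end{claim}

\begin{proof}
The set $J\cup\{p,q\}$ is in convex position, because the points of $J$ are vertices of $\conv P$ and lie on one side of $\ell(p,q)$. If $|J|$ is even, take $R=J\cup\{p,q\}$ and apply Observation~\ref{obs:cut}(a).

If $|J|$ is odd, let $a,c$ be the consecutive points around $p$ that enclose the ray opposite to the ray from $p$ through $q$. They enclose an angle smaller than $\pi$. Hence they lie on opposite sides of $\ell(p,q)$, say with $a\in J$, and $p$ is inside the triangle $qac$. Put $R=J\cup\{p,q,c\}$. The three wedges at $p$ contain $J\setminus\{a\}$, $\emptyset$ and $P\setminus R$. By Observation~\ref{obs:cut}(b),
\[
w(P)\le2+\left(\frac{|J|-1}{2}+1\right)+w(P\setminus R)=\frac{|R|}{2}+1+w(P\setminus R).\qedhere
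\]
\end{proof}

\begin{theorem}\label{thm:inner}
If $P$ has $n$ points, $s$ of which are inner, then $cov(P)\le\lceil\frac n2\rceil+\lceil\frac s2\rceil+2$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:blocks}, it suffices to prove
\begin{equation}\label{eq:inner}
w(P)\le\left\lceil\frac n2\right\rceil+\left\lceil\frac s2\right\rceil+1.
\end{equation}
We use induction on $s$. For $s=0$, use at most one even polygon, together with a singleton if $n$ is odd. For $s\ge1$, apply Claim~\ref{cl:cap} to a cap whose base contains $\min\{s,2\}$ inner points. Every inner point of $P\setminus R$ is an inner point of $P$, so there are at most $\max\{s-2,0\}$ of them. As $|R|$ is even, the induction hypothesis gives $w(P\setminus R)\le\lceil\frac n2\rceil-\frac{|R|}{2}+\lceil\frac s2\rceil$, and~\eqref{eq:inner} follows.
\end{proof}

\begin{theorem}\label{thm:47}
For every $n$ we have $cov(n)\le\frac{4n+31}{7}$.
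\end{theorem}

Claim~\ref{cl:cap} is efficient enough when the cap is large. The next two claims deal with small caps.

\begin{claim}\label{cl:ten}
Every set $S$ of ten points in general position satisfies $w(S)\le6$.
\end{claim}

\begin{proof}
If $S$ is in convex position, it is an even polygon of cost $6$. Otherwise, let $p$ be an inner point of $S$, and label the other points $x_0,\ldots,x_8$ counterclockwise around $p$, with indices modulo $9$. Let $\alpha_i$ be the counterclockwise angle at $p$ from $x_i$ to $x_{i+4}$. Then $\alpha_i\ne\pi$ and $\alpha_i+\alpha_{i+4}<2\pi$. So in the $9$-cycle that joins each $i$ to $i+4$, no two indices with $\alpha_i>\pi$ are adjacent. As this cycle is odd, there is an $i$ with $\alpha_i<\pi$ and $\alpha_{i+4}<\pi$.

The angle between the consecutive points $x_{i+8}$ and $x_i$ is also smaller than $\pi$. Hence $p$ lies inside the triangle $x_ix_{i+4}x_{i+8}$, and the three wedges contain $3$, $3$ and $0$ points. Observation~\ref{obs:cut}(b) gives $w(S)\le2+2+2$.
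\end{proof}

\begin{claim}\label{cl:rotate}
If $|P|\ge32$ and $P$ has a cap with at most ten points, then there is $R\subset P$ with $|R|=14$ and $w(P)\le w(P\setminus R)+8$.
\end{claim}

\begin{proof}
Let $J$ be such a cap, with base $p,q$. Call a unit vector $u$ \emph{generic} if $\langle u,\cdot\rangle$ is injective on $P$, and then let $S_u$ consist of the ten points of $P$ on which this function is largest. Say that $u$ \emph{exposes} $p$ if $p\notin\inter\conv(P\setminus S_u)$.

\medskip
\noindent\textbf{Step 1: Some generic vector exposes $p$.}
Rotate $\ell(p,q)$ slightly about $p$ to obtain an open half-plane $U$ with $U\cap P=J$ and with a generic inner normal $u_0$. Then $U\cap P\subseteq S_{u_0}$, so $u_0$ exposes $p$.

\medskip
\noindent\textbf{Step 2: Some generic vector does not expose $p$.}
We may assume that $-u_0$ exposes $p$. Then there is an open half-plane $U'$ with $p$ on its boundary and $U'\cap P\subseteq S_{-u_0}$. The sets $S_{u_0}$ and $S_{-u_0}$ are disjoint, so $U\cap U'$ misses $P$. Since $p$ is inner, $U$ meets $P$, and hence $U\ne U'$. The set $Z=\Re^2\setminus(U\cup U')$ contains at least $|P|-20\ge12$ points of $P$, so it is not a line. Therefore $U\cap U'$ is a non-empty open wedge with apex $p$, and $Z$ is the opposite closed wedge.

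Let $a,b$ be the consecutive points around $p$ that enclose $U\cap U'$. They enclose an angle smaller than $\pi$. Thus, for every $c\in(Z\cap P)\setminus\{p\}$, the triangle $abc$ contains $p$, and by general position it contains $p$ in its interior. There are at least eleven such points $c$, and all of them lie strictly on the same side of $\ell(a,b)$ as $p$. Take a generic $u$ sufficiently close to the normal of $\ell(a,b)$ that points to this side. Then $S_u$ contains neither $a$ nor $b$, and it misses at least one of the points $c$. So $u$ does not expose $p$.

\medskip
\noindent\textbf{Step 3: The transition.}
As $u$ rotates, general position ensures that $S_u$ changes by exchanging one point at a time. By Steps 1 and 2, there are generic $u,u'$ such that $u'$ exposes $p$, $u$ does not, and $S_{u'}\setminus S_u$ is a single point $y$. Put $T=P\setminus S_u$. Since $T\setminus\{y\}\subseteq P\setminus S_{u'}$, we have
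\[
p\in\inter\conv T,\qquad p\notin\inter\conv(T\setminus\{y\}).
\]
A line separates $S_u$ from $T$, so $p\in T$. Also $y\ne p$, since deleting an inner point does not change the convex hull. Hence $p$ is a vertex of $\conv(T\setminus\{y\})$. Let $x,z$ be the two adjacent vertices.

Any closed half-plane that has $p$ on its boundary and contains $x,y,z$ contains all of $T$. No such half-plane exists, because $p$ is an inner point of $T$. So $p$ lies inside the triangle $xyz$. All other points of $T$ lie in the wedge between $x$ and $z$. With $R=S_u\cup\{p,x,y,z\}$, Observation~\ref{obs:cut} and Claim~\ref{cl:ten} give
\[
w(P)\le w(S_u)+w(T)\le6+2+w(P\setminus R).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:47}]
By Proposition~\ref{prop:blocks}, it suffices to show that $w(P)\le\frac{4n+24}{7}$ whenever $|P|=n$. We use induction on $n$.

Parallel lines split $P$ into triples and at most two singletons, so $w(P)\le\lceil\frac{2n}{3}\rceil$. For $n\le29$ this is at most $\frac{2n+2}{3}\le\frac{4n+24}{7}$. For $n=30$ and $n=31$ it equals $20$ and $21$, which also satisfy the bound.

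Let $n\ge32$. If $P$ is in convex position, the bound follows from~\eqref{eq:inner}. Otherwise, $P$ has a cap $J$.

\medskip
\noindent\textbf{Case 1: $|J|\ge11$.} The set $R$ of Claim~\ref{cl:cap} has even size at least $13$. Hence $|R|\ge14$, and $\frac{|R|}{2}+1\le\frac47|R|$.

\medskip
\noindent\textbf{Case 2: $|J|\le10$.} Take the set $R$ of Claim~\ref{cl:rotate}, for which $8=\frac47|R|$.

\medskip
In both cases, the induction hypothesis yields
\[
w(P)\le w(P\setminus R)+\frac{4|R|}{7}\le\frac{4(n-|R|)+24}{7}+\frac{4|R|}{7}=\frac{4n+24}{7}.\qedhere
\]
\end{proof}

\end{document}
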